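\documentclass[12pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\en}{\mathsf e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}

\title{Almost sure Wong--Zakai approximation of\\
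Gaussian rough paths along deterministic partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider polygonal approximations of Gaussian processes with independent
components and covariance of finite $\varrho$-variation, $\varrho<2$. We
prove that the lifted polygons converge almost surely in the rough path
metric along every deterministic refining sequence of partitions with
vanishing mesh. For Brownian motion this is a classical consequence of
martingale convergence, whereas the almost sure results for other Gaussian
processes have required a rate for the mesh. For fractional Brownian motion
of index $1/4<H\le1/2$, we also find the exact mesh condition in the absence
of refinement: nonincreasing mesh bounds $h_n$ force almost sure convergence
if and only if $h_n=o((\log n)^{-1/(4H-1)})$. Sufficiency follows from a
criterion that counts refining chains at each scale. Along refining
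sequences, the Wong--Zakai approximations converge almost surely at every
rate $\mesh^{\eta}$ with $\eta<2H-1/2$. The proofs combine the energy method
of Das and Schied with a block-diagonal operator bound and Gaussian
isoperimetry.
\end{abstract}

\section{Introduction}

Paul L\'evy~\cite{Levy} obtained the stochastic area of planar Brownian
motion as a limit of areas of inscribed polygons. For a piecewise linear
path $x$ starting at the origin, put
\begin{equation}
  \cL(x):=\frac12\int_0^1\bigl(x^1_t\,dx^2_t-x^2_t\,dx^1_t\bigr).
  \label{eq:area}
\end{equation}
Let $B$ be a planar Brownian motion, and let $B^{\pi_n}$ be its linear
interpolation on a deterministic partition $\pi_n$ of $[0,1]$. If each
partition is contained in the next and the mesh tends to zero, however
slowly, then
\[
  \cL(B^{\pi_n})\longrightarrow
  \frac12\int_0^1\bigl(B^1_t\,dB^2_t-B^2_t\,dB^1_t\bigr)
  \qquad\text{almost surely}.
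\]

The area governs the approximation of differential equations. Wong and
Zakai~\cite{WZ} initiated the study of equations in which the noise is
replaced by a polygon. Lyons~\cite{Lyons} showed that the solution is a
continuous function of the driving path together with its first few
iterated integrals. In this language, L\'evy's theorem extends to almost
sure convergence of the lifted polygons to the Brownian rough path; see Friz
and Victoir~\cite[Section~13.3]{FV}. The proof rests on the fact that
conditioning the Brownian area on the values at $\pi_n$ yields the area of
the polygon, so that the approximations form a martingale.

L\'evy's paper contains the corresponding theorem for quadratic variation.
There, Dudley~\cite{Dudley} showed that refinement can be replaced by the
condition $\mesh(\pi_n)=o(1/\log n)$, and Fern\'andez de la
Vega~\cite{Vega} showed that $O(1/\log n)$ does not suffice.

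For other Gaussian processes, the conditional mean given finitely many
values is in general not a polygon, and the martingale is lost. Coutin and
Qian~\cite{CQ} proved almost sure convergence along the dyadic partitions
for fractional Brownian motion of index $H>1/4$, and showed that the area
diverges for $H\le1/4$. Friz and Victoir~\cite{FVgauss} treated all
covariances of finite $\varrho$-variation with $\varrho<2$. They obtained
convergence in $L^q$ along arbitrary partitions. Deya, Neuenkirch, and
Tindel~\cite{DNT} found almost sure rates on uniform grids for $H>1/3$. Friz
and Riedel~\cite{FR} reached the rate $2H-1/2-\varepsilon$ for all
$H\in(1/4,1/2]$, which nearly matches the exact $L^2$ rate for the area
found by Neuenkirch, Tindel, and Unterberger~\cite{NTU}. Further
quantitative estimates for signatures of polygons appear in~\cite{CP}.

To our knowledge, all almost sure results in this setting come from moment
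bounds and the Borel--Cantelli lemma, and so impose a rate on the mesh. This
leaves two questions open. Does L\'evy's theorem on refining sequences hold
for Gaussian rough paths? Without refinement, how fast must the mesh
decrease? The first question is out of reach of a union bound, because the
mesh of a refining sequence can decrease arbitrarily slowly. For the second,
even the exact $L^2$ rate, combined with hypercontractivity, gives only the
condition $\mesh(\pi_n)=o((\log n)^{-2/(4H-1)})$ for the area.

We answer both questions. L\'evy's theorem holds for the whole class of Friz
and Victoir, and for fractional Brownian motion the rate of Friz and Riedel
holds along every refining sequence. Without refinement, the exact condition
for fractional Brownian motion with $1/4<H\le1/2$ is
\[
  \mesh(\pi_n)=o\bigl((\log n)^{-1/(4H-1)}\bigr).
\]
It is sufficient for convergence of the full rough path, including the third
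level that is needed for $H\le1/3$. As a condition on the mesh, it is
necessary already for convergence of the area at time one.

Our starting point is the recent proof by Das and Schied~\cite{DS} of
L\'evy's quadratic variation theorem for Faber--Schauder series with
Rademacher coefficients, where no martingale is available either. They write
the quadratic sums as quadratic forms and control their differences by the
decrease of the energy $\sum_I|I|^2$ under refinement. Hypercontractivity
and a maximal inequality of M\'oricz, Serfling, and Stout~\cite{MSS} then
give almost sure convergence. We use the same energy for approximations with
values in a space of rough paths. Their Hilbert--Schmidt identity is
replaced by a block-diagonal bound on the covariance, and our counterexample
is a grouped version of their midpoint construction, which follows that
of~\cite{Vega}. The sharp upper bound also uses Gaussian isoperimetry
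together with translation of rough paths, a combination due to Friz and
Oberhauser~\cite{FO} and Cass, Litterer, and Lyons~\cite{CLL}. In our case
the translations are large, and we show that they nevertheless change the
approximation error by a term of small total variation.

The results are stated in Section~\ref{sec:results} and proved in
Section~\ref{sec:proofs}.

\section{Main results}
\label{sec:results}

After fixing the setting, we treat refining sequences and then sequences
without this property.

\subsection{The model and notions of convergence}

For a path $x:[0,1]\to\R^m$ and an interval $I=[s,t]$, we write $|I|=t-s$
and $x_I=x_{s,t}=x_t-x_s$. A \emph{partition} $\tau$ is a finite subset of
$[0,1]$ containing both endpoints. Its \emph{cells} are the closed intervals
between consecutive points, and a sum over $I\in\tau$ runs over the cells.
The largest cell length is $\mesh(\tau)$, and $x^\tau$ is the linear
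interpolation of $x$ on $\tau$.

\begin{definition}[Chains and refining sequences]
A set of partitions is a \emph{chain} if it is totally ordered by inclusion.
A sequence $(\pi_n)$ is \emph{refining} if $\pi_n\subseteq\pi_{n+1}$ for all
$n$.
\end{definition}

Unless we say otherwise, partition sequences are deterministic and their
mesh tends to zero.

For a function $z_{s,t}$ of two variables, $r\ge1$, and $D\subseteq[0,1]$,
let
\[
  |z|_{r;D}:=\sup\Bigl(\sum_l|z_{t_l,t_{l+1}}|^r\Bigr)^{1/r},
\]
where the supremum is over finite increasing sequences in $D$. We omit $D$
when $D=[0,1]$. Fix a noninteger $p\in(2,4)$. The \emph{lift} $S(x)$ of a
piecewise linear path consists of the iterated integrals
\[
  S(x)^{(j)}_{s,t}:=\int_{s<u_1<\dots<u_j<t}
      dx_{u_1}\otimes\dots\otimes dx_{u_j},
  \qquad 1\le j\le\lfloor p\rfloor .
\]
The $p$-variation distance and the homogeneous norm are
\[
  d_p(\bx,\mathbf y):=\max_{j\le\lfloor p\rfloor}
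       \bigl|\bx^{(j)}-\mathbf y^{(j)}\bigr|_{p/j},
  \qquad
  \|\bx\|_{p;D}:=\max_{j\le\lfloor p\rfloor}
       \bigl|\bx^{(j)}\bigr|_{p/j;D}^{1/j}.
\]
A \emph{geometric $p$-rough path} is a $d_p$-limit of lifts.

Let $X=(X^1,\dots,X^m)$ be a continuous centered Gaussian process on $[0,1]$
with independent components and $X_0=0$. We assume that, for some
$\varrho\in[1,2)$,
\begin{equation}
  V_\varrho(X):=\max_i\sup_{\tau,\sigma}
  \Bigl(\sum_{I\in\tau}\sum_{J\in\sigma}
       \bigl|\E[X^i_IX^i_J]\bigr|^{\varrho}\Bigr)^{1/\varrho}<\infty,
  \label{eq:rho-variation}
\end{equation}
and we take $p>2\varrho$. Put $\bX^\tau:=S(X^\tau)$. As $\mesh(\tau)\to0$,
these lifts converge in probability to a geometric $p$-rough path $\bX$; see
Lemma~\ref{lem:FV}.

Let $f$ be a smooth matrix-valued function that is bounded together with all
its derivatives. The \emph{Wong--Zakai approximation} $Y^\tau$ solves the
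ordinary differential equation
\[
  dY^\tau_t=f(Y^\tau_t)\,dX^\tau_t,\qquad Y^\tau_0=y_0,
\]
and $Y$ denotes the solution of the corresponding equation driven by $\bX$.
By Lyons' theorem~\cite{Lyons}, \cite[Chapter~10]{FV}, the map from the
driving rough path to the solution is Lipschitz continuous from
$d_p$-bounded sets to the space of continuous paths with the uniform norm.

\subsection{Refining partitions}

Our first theorem needs no regularity beyond \eqref{eq:rho-variation}.

\begin{theorem}[Convergence along refining partitions]
\label{thm:refining}
Assume \eqref{eq:rho-variation}, and let $p\in(2\varrho,4)$ be noninteger.
For every refining sequence $(\pi_n)$,
\[
  d_p(\bX^{\pi_n},\bX)\longrightarrow0\qquad\text{almost surely}.
\]
On the same event, $Y^{\pi_n}\to Y$ uniformly on $[0,1]$ for all $f$ and
$y_0$.
\end{theorem}

The exceptional set necessarily depends on the sequence; see
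Remark~\ref{rem:quantifiers}. For fractional Brownian motion, the speed of
convergence is controlled by the mesh alone, regardless of how many
partitions have a given mesh.

\begin{corollary}[Rate along refining partitions]
\label{cor:rate}
Let $X$ be a fractional Brownian motion of index $H\in(1/4,1/2]$, and let
$(\pi_n)$ be refining. For every $\eta<2H-1/2$ and all $f$ and $y_0$,
\[
  \sup_{t\in[0,1]}|Y^{\pi_n}_t-Y_t|=O\bigl(\mesh(\pi_n)^\eta\bigr)
  \qquad\text{almost surely}.
\]
\end{corollary}

\subsection{Partitions that need not be refining}

We now restrict the correlations of the increments.

\begin{definition}[Negatively correlated processes]
\label{def:negative}
Let $H\in(1/4,1/2]$. We call $X$ \emph{negatively correlated of index $H$}
if, for every $i$ and all nonoverlapping intervals $I$ and $J$,
\[
  \E[(X^i_I)^2]\le|I|^{2H},\qquad
  \E[X^i_IX^i_J]\le0,\qquad
  \E[X^i_IX^i_1]\ge0 .
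\]
\end{definition}

These conditions hold when the components have stationary increments and a
concave nondecreasing variance function bounded by $t^{2H}$. In particular,
they hold for fractional Brownian motion. They imply
\eqref{eq:rho-variation} with $\varrho=1/(2H)$; see Lemma~\ref{lem:block}.

Given a sequence $(\pi_n)$, consider the finite sets
\begin{equation}
  \mathcal P_k:=\bigl\{\pi_n:\ 2^{-k-1}<\mesh(\pi_n)\le2^{-k}\bigr\},
  \qquad k\ge0 .
  \label{eq:Pk}
\end{equation}
Let $w_k$ be the smallest positive integer such that $\mathcal P_k$ is
covered by $w_k$ chains. For a refining sequence, $w_k=1$ for all $k$.

\begin{theorem}[Chain criterion]
\label{thm:chains}
Let $X$ be negatively correlated of index $H$, and let $p\in(1/H,4)$ be
noninteger. If
\begin{equation}
  \log w_k=o\bigl(2^{(4H-1)k}\bigr),
  \label{eq:chain-condition}
\end{equation}
then $d_p(\bX^{\pi_n},\bX)\to0$ almost surely. In particular, this holds if
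$\mesh(\pi_n)=o((\log n)^{-1/(4H-1)})$.
\end{theorem}

For fractional Brownian motion, the mesh condition cannot be weakened.

\begin{theorem}[Exact mesh condition]
\label{thm:exact}
Let $X$ be a fractional Brownian motion of index $H\in(1/4,1/2]$ in
dimension $m\ge2$, and let $p\in(1/H,4)$ be noninteger. For positive numbers
$h_n$ decreasing to zero, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $h_n^{4H-1}\log n\to0$;
\item $d_p(\bX^{\pi_n},\bX)\to0$ almost surely for every sequence with
$\mesh(\pi_n)\le h_n$;
\item the areas $\cL(X^{\pi_n})$ converge almost surely for every such
sequence.
\end{enumerate}
If {\rm(i)} fails, there is a deterministic sequence with
$\mesh(\pi_n)\le h_n$ along which the areas diverge with probability one.
\end{theorem}

\begin{remark}
At $H=1/2$, condition (i) is Dudley's condition. The exponent $1/(4H-1)$
tends to infinity as $H$ decreases to the threshold of Coutin and Qian. The
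area $\cL(X^{\pi_n})$ is the terminal value of $Y^3$ in the polygonal
approximation of the system $dY^1=dX^1$, $dY^2=dX^2$,
$dY^3=\frac12(Y^1dX^2-Y^2dX^1)$ started at zero, so the divergence affects
solutions of differential equations as well. Theorem~\ref{thm:exact}
identifies the mesh bounds that work for all sequences. We do not claim that
\eqref{eq:chain-condition} is necessary for each individual sequence.
\end{remark}

\section{Proofs}
\label{sec:proofs}

We write $\|\cdot\|_q$ for the norm of $L^q(\Pp)$. The letters $c$ and $C$
denote positive constants that may change from line to line. They may depend
on $p$, $m$, and the constants in the assumptions on $X$, but never on the
partitions.

\subsection{Probabilistic and regularity estimates}

We use three standard facts about a centered Gaussian vector $g$ with
covariance matrix $\Sigma$.
\begin{enumerate}[(a)]
\item \emph{Hypercontractivity.} If $F$ is a polynomial in $g$ of degree at
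most two, then $\|F\|_q\le(q-1)\|F\|_2$ for $q\ge2$. By H\"older's
inequality, it follows that $\E|F|\ge\|F\|_2^3/\|F\|_4^2\ge\|F\|_2/9$.
\item \emph{Poincar\'e inequality.} If $F$ is locally Lipschitz and square
integrable, then
$\Var F(g)\le\E\langle\nabla F(g),\Sigma\nabla F(g)\rangle$.
\item \emph{Isoperimetry}~\cite{Borell}. Let $\mathcal K$ be the
Cameron--Martin unit ball, that is, the set of $k$ with
$|\ell(k)|\le\|\ell(g)\|_2$ for all linear functionals $\ell$. If
$\mathcal T$ is closed and $\Pp(g\in\mathcal T)\ge1/2$, then
$\Pp(g\notin\mathcal T+\lambda\mathcal K)\le e^{-\lambda^2/2}$ for
$\lambda>0$.
\end{enumerate}

\begin{lemma}[Gaussian rough path estimate]
\label{lem:FV}
Assume \eqref{eq:rho-variation}, and let $p\in(2\varrho,4)$. There is a
geometric $p$-rough path $\bX$ such that $d_p(\bX^\tau,\bX)\to0$ in every
$L^q$ as $\mesh(\tau)\to0$. Moreover, there are $\theta\in(0,1]$ and $C$,
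depending only on $p$, $\varrho$, $m$, and an upper bound for
$V_\varrho(X)$, such that
\begin{equation}
  \bigl\|d_p(\bX^\tau,\bX^\sigma)\bigr\|_q
  \le Cq^{3/2}\sup_{t\in[0,1]}\|X^\tau_t-X^\sigma_t\|_2^{\theta}
  \label{eq:FV}
\end{equation}
for all partitions $\tau,\sigma$ and all $q\ge2$.
\end{lemma}

This is due to Friz and Victoir~\cite[Theorems~15.33 and~15.37]{FV}. Their
continuity estimate applies to the pair $(X^\tau,X^\sigma)$, whose
covariance has $\varrho$-variation bounded uniformly in $\tau$ and $\sigma$
by \cite[Proposition~15.11]{FV}. See \cite{FVnote} for the passage from
\eqref{eq:rho-variation} to controls, and \cite{FR} for the formulation in
the metric $d_p$. Taking $\tau=\{0,1\}$ in \eqref{eq:FV} gives
\begin{equation}
  \sup_\sigma\E\|\bX^\sigma\|_{p;[0,1]}^4\le C .
  \label{eq:uniform-moments}
\end{equation}

We also need two deterministic lemmas.

\begin{lemma}[Translation estimate]
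\label{lem:translation}
Let $1\le r<2$ and $1/p+1/r>1$. Let $x$ and $k$ be piecewise linear on an
interval $I$, and put $\xi=\|S(x)\|_{p;I}$ and $\kappa=|k|_{r;I}$. Then
\[
  \bigl|S(x+k)^{(j)}_I-S(x)^{(j)}_I\bigr|\le C\kappa(\xi+\kappa)^{j-1},
  \qquad j\le\lfloor p\rfloor .
\]
\end{lemma}

\begin{proof}
We may assume that $\kappa>0$. The translation bound
\cite[Theorem~9.33]{FV}, \cite[Lemma~3.1]{CLL} states that
$\|S(x+zk)\|_{p;I}\le C(\xi+|z|\kappa)$ for $z\in\R$. Hence the polynomial
$z\mapsto S(x+zk)^{(j)}_I$, of degree at most $j$, is bounded by
$C(\xi+\kappa)^j$ for $|z|\le(\xi+\kappa)/\kappa$. By Markov's inequality
for polynomials, its derivative is bounded by $C\kappa(\xi+\kappa)^{j-1}$ on
this interval, which contains $[0,1]$.
\end{proof}

For a geometric $p$-rough path $\bx$ over a path $x$, define the
\emph{defect} on a partition $\tau$ by
\begin{equation}
  \cD_\tau(\bx):=\max_{j\le\lfloor p\rfloor}
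     \bigl|\bx^{(j)}-S(x^\tau)^{(j)}\bigr|_{p/j;\tau}.
  \label{eq:defect}
\end{equation}
It involves only increments between points of $\tau$, and its first level
vanishes.

\begin{lemma}[From grid points to all times]
\label{lem:grid}
Let $\bx$ be a geometric $p$-rough path. If $\mesh(\tau_n)\to0$ and
$\cD_{\tau_n}(\bx)\to0$, then $d_{p'}(S(x^{\tau_n}),\bx)\to0$ for every
$p'>p$ with $\lfloor p'\rfloor=\lfloor p\rfloor$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_n$. Every interval either lies in a cell of $\tau$, or
splits into an interval with endpoints in $\tau$ and at most two subintervals
of cells. If $J$ lies in the cell $I$, then
$|S(x^\tau)^{(j)}_J|^{1/j}\le|x_I|\,|J|/|I|$. Chen's identity therefore
gives $\|S(x^\tau)\|_{p;[0,1]}\le C\|S(x^\tau)\|_{p;\tau}$, and the
right-hand side is bounded in $n$ by the assumption on the defect. The same
splitting and the uniform continuity of $\bx$ show that
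$z^{(j)}:=S(x^\tau)^{(j)}-\bx^{(j)}$ tends to zero uniformly. We conclude by
the inequality
\[
  |z^{(j)}|_{p'/j}^{p'/j}
  \le\sup_{s<t}|z^{(j)}_{s,t}|^{(p'-p)/j}\;|z^{(j)}|_{p/j}^{p/j}.\qedhere
\]
\end{proof}

\subsection{Refining partitions}

Following \cite{DS}, we attach to each partition the energy
\[
  \en(\tau):=\sum_{I\in\tau}|I|^2\le\mesh(\tau).
\]
It decreases strictly when a point is added. In the next two lemmas, we
assume \eqref{eq:rho-variation} and
\begin{equation}
  \|X_t-X_s\|_2\le C|t-s|^{1/4},\qquad s,t\in[0,1].
  \label{eq:holder}
\end{equation}
We set $\beta:=\theta/8$, with $\theta$ as in Lemma~\ref{lem:FV}.

\begin{lemma}[Energy bounds]
\label{lem:energy}
For $\tau\subseteq\sigma$ and $q\ge2$,
\begin{equation}
  \bigl\|d_p(\bX^\tau,\bX^\sigma)\bigr\|_q
     \le Cq^{3/2}\bigl(\en(\tau)-\en(\sigma)\bigr)^\beta,
  \qquad
  \bigl\|d_p(\bX^\tau,\bX)\bigr\|_q\le Cq^{3/2}\en(\tau)^\beta .
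  \label{eq:energy}
\end{equation}
\end{lemma}

\begin{proof}
Put $\Delta=\en(\tau)-\en(\sigma)$. Fix a cell $I$ of $\tau$, let $J$ be a
longest cell of $\sigma$ in $I$, and put $\delta=|I|-|J|$. The squared
lengths of the cells of $\sigma$ in $I$ sum to at most $|I|\,|J|$, so
\[
  \delta^2\le|I|\delta=|I|^2-|I|\,|J|\le\Delta .
\]
Every point $t\in\sigma\cap I$ lies within distance $\delta$ of an endpoint
$u$ of $I$. Since $X^\sigma_t=X_t$ and $\delta\le|I|$, \eqref{eq:holder}
yields
\[
  \|X^\sigma_t-X^\tau_t\|_2
  \le\|X_t-X_u\|_2+\frac{\delta}{|I|}\|X_I\|_2
  \le C\delta^{1/4}\le C\Delta^{1/8}.
\]
The difference $X^\sigma-X^\tau$ is affine on the cells of $\sigma$, so this
bound holds at all times. The first estimate now follows from
\eqref{eq:FV}, and the second follows by letting $\mesh(\sigma)\to0$.
\end{proof}

Part (a) of the next lemma plays the role of the maximal inequality of
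\cite{MSS} in \cite{DS}. We give the usual chaining proof, because we need
it for a metric and with explicit dependence on $q$.

\begin{lemma}[Maximal inequality and thinning]
\label{lem:maximal}
\begin{enumerate}[{\rm (a)}]
\item If $\tau_0\subseteq\dots\subseteq\tau_M$ and $q\ge2/\beta$, then
\[
  \Bigl\|\max_{j\le M}d_p(\bX^{\tau_0},\bX^{\tau_j})\Bigr\|_q
  \le Cq^{3/2}\bigl(\en(\tau_0)-\en(\tau_M)\bigr)^\beta .
\]
\item Let $a:=6/\beta$ and $0<h\le1$. Every finite chain $\mathcal C$ admits
a map $\tau\mapsto\tau^*$ from $\mathcal C$ to itself, taking at most
$2h^{-a}$ values, such that
\begin{equation}
  \Pp\Bigl(\max_{\tau\in\mathcal C}d_p(\bX^\tau,\bX^{\tau^*})>h\Bigr)
  \le C\exp\bigl(-ch^{-4/3}\bigr).
  \label{eq:thinning}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $M\ge1$ and that the partitions are distinct. Put
$\Delta=\en(\tau_0)-\en(\tau_M)$ and
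$u_j=(\en(\tau_0)-\en(\tau_j))/\Delta$. The numbers $u_j\in[0,1]$ are
strictly increasing. For $l\ge-1$, let $\iota_l(j)$ be the least index $i$
with $\lfloor2^lu_i\rfloor=\lfloor2^lu_j\rfloor$. Then $\iota_{-1}(j)=0$,
and $\iota_l(j)=j$ for large $l$. For $l\ge0$, the pair
$(\iota_{l-1}(j),\iota_l(j))$ is determined by its second entry and thus
takes at most $2^l+1$ values. The energies of the two corresponding
partitions differ by at most $2^{1-l}\Delta$. By the triangle inequality and
\eqref{eq:energy}, the norm in question is at most
\[
  Cq^{3/2}\Delta^\beta\sum_{l\ge0}(2^l+1)^{1/q}\,2^{(1-l)\beta}.
\]
The sum is bounded uniformly in $q\ge2/\beta$.

(b) Divide $\mathcal C$ into at most $2h^{-a}$ classes according to the
value of $\lfloor h^{-a}\en(\tau)\rfloor$, and let $\tau^*$ be the coarsest
member of the class of $\tau$. Applying (a) to each class, we find that the
maximum in \eqref{eq:thinning} has $L^q$ norm at most
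\[
  (2h^{-a})^{1/q}\,Cq^{3/2}h^{a\beta}\le Cq^{3/2}h^3,\qquad q\ge2/\beta .
\]
For small $h$, Markov's inequality with $q=(eCh^2)^{-2/3}$ bounds the
probability by $e^{-q}$. The remaining values of $h$ are covered by
enlarging the constant in \eqref{eq:thinning}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refining}]
Suppose first that \eqref{eq:holder} holds, and take $q=2/\beta$.
Lemma~\ref{lem:maximal}(a), monotone convergence, and \eqref{eq:energy} give
\[
  \Bigl\|\sup_{n\ge N}d_p(\bX^{\pi_n},\bX)\Bigr\|_q
  \le C\,\en(\pi_N)^\beta\longrightarrow0\qquad(N\to\infty).
\]
The supremum is nonincreasing in $N$, so it tends to zero almost surely.

We reduce the general case to this one by a time change. The map
$t\mapsto X_t$ is continuous with values in $L^2$. By
\eqref{eq:rho-variation}, it has finite $2\varrho$-variation and hence
finite $4$-variation. Let $v(t)$ be the fourth power of its $4$-variation on
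$[0,t]$. Then $v$ is continuous by \cite[Proposition~5.8]{FV}, and
$\|X_t-X_s\|_2^4\le v(t)-v(s)$ for $s<t$. The function
$\phi(t)=(t+v(t))/(1+v(1))$ is an increasing homeomorphism of $[0,1]$. The
process $\widetilde X=X\circ\phi^{-1}$ satisfies \eqref{eq:rho-variation}
and \eqref{eq:holder}, and the partitions $\phi(\pi_n)$ are refining with
vanishing mesh.

Choose $p_0\in(2\varrho,p)$ with $\lfloor p_0\rfloor=\lfloor p\rfloor$. By
the first step, the lifted polygons of $\widetilde X$ along $\phi(\pi_n)$
converge almost surely in $d_{p_0}$ to a rough path $\widetilde\bX$. These
polygons have the same vertices as $X^{\pi_n}$, and iterated integrals are
invariant under reparametrization. Hence
$\bx_{s,t}:=\widetilde\bX_{\phi(s),\phi(t)}$ is a geometric $p_0$-rough path
over $X$ whose defect on $\pi_n$, formed with the exponent $p_0$, tends to
zero. Lemma~\ref{lem:grid} shows that $d_p(\bX^{\pi_n},\bx)\to0$ almost
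surely, and Lemma~\ref{lem:FV} identifies $\bx$ with $\bX$. The assertion on
$Y^{\pi_n}$ follows from Lyons' theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The moment estimates of Friz and Riedel~\cite{FR} hold for arbitrary
partitions. With the Borel--Cantelli lemma, they give the asserted rate
along every sequence of partitions for which some power of the mesh is
summable.

Each set $\mathcal P_k$ in \eqref{eq:Pk} is a chain. We apply
Lemma~\ref{lem:maximal}(b) to it with $h=2^{-k}$. The resulting
representatives $\tau^*$, collected over all $k$, satisfy
\[
  \sum\mesh(\tau^*)^{a+1}\le\sum_{k\ge0}2\cdot2^{ak}\,2^{-(a+1)k}<\infty,
\]
so the rate holds along them. By \eqref{eq:thinning}, almost surely
$d_p(\bX^\tau,\bX^{\tau^*})\le2^{-k}$ for all large $k$ and all
$\tau\in\mathcal P_k$. These rough paths form a bounded set by
Theorem~\ref{thm:refining}. Lyons' theorem therefore gives
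$\sup_t|Y^\tau_t-Y^{\tau^*}_t|=O(2^{-k})$. Since $\eta<1$ and both $\tau$
and $\tau^*$ have mesh of order $2^{-k}$, the result follows.
\end{proof}

\subsection{Partitions that need not be refining}

In this subsection, $X$ is negatively correlated of index $H$ and
$p\in(1/H,4)$. In particular, \eqref{eq:holder} holds. We put
\begin{equation}
  r:=\frac{2}{1+2H},
  \qquad\text{so that}\qquad
  \frac1r>\frac34,\quad\frac1r+\frac1p>1,\quad\frac1r+\frac13>1 .
  \label{eq:r}
\end{equation}

\subsubsection{Operator bounds}

For partitions $\tau\subseteq\sigma$, let $g^i=(X^i_J)_{J\in\sigma}$, and
let $\Sigma^i$ be the covariance matrix of $g^i$. We write $\Sigma^i_\tau$
for its block-diagonal part, obtained by setting the entry $(J,J')$ to zero
unless $J$ and $J'$ lie in the same cell of $\tau$.

\begin{lemma}[Block-diagonal domination]
\label{lem:block}
In the sense of quadratic forms, $\Sigma^i\le2\Sigma^i_\tau$. Moreover,
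$V_{1/(2H)}(X)\le2$, and
\begin{equation}
  \E\|\bX^\sigma\|_{p;I}^4\le C|I|^{4H}\qquad\text{for every cell $I$ of }\tau .
  \label{eq:local-moments}
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\Sigma^i$ has nonpositive off-diagonal entries and nonnegative
row sums, so it is diagonally dominant. The symmetric matrix
$2\Sigma^i_\tau-\Sigma^i$ differs from $\Sigma^i$ only in the signs of some
off-diagonal entries. It is thus diagonally dominant with nonnegative
diagonal, and hence positive semidefinite.

Write $R(I,J)=\E[X^i_IX^i_J]$. For intervals $J\subseteq I$,
Definition~\ref{def:negative} gives $R(I,J)\ge R([0,1],J)\ge0$. Let $I$ be
any interval and $\tau'$ any partition. Adding the endpoints of $I$ to
$\tau'$ can only increase $\sum_{J\in\tau'}|R(I,J)|$. After this addition,
the cells inside $I$ contribute $R(I,I)$, and the others contribute
$R(I,I)-R(I,[0,1])$. The sum is therefore at most $2|I|^{2H}$. With
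$\varrho=1/(2H)$, we obtain
$\sum_{J\in\tau'}|R(I,J)|^\varrho\le2^\varrho|I|$, and so
$V_\varrho(X)\le2$.

Finally, for $I=[u,v]$, the inequality $R(I,J)\ge0$ shows that the rescaled
process $|I|^{-H}(X_{u+t|I|}-X_u)$ is again negatively correlated of index
$H$. Applying \eqref{eq:uniform-moments} to it proves
\eqref{eq:local-moments}.
\end{proof}

The first consequence concerns Cameron--Martin paths. The embedding into
paths of finite $r$-variation is known~\cite{FGGR}; we need a version that
is summable over the cells.

\begin{lemma}[Cameron--Martin paths]
\label{lem:CM}
Let $\mathcal K$ be the Cameron--Martin unit ball of $X^\sigma$, viewed as a
Gaussian vector in the space of paths that are affine on the cells of
$\sigma$. For $k\in\lambda\mathcal K$ and $\tau\subseteq\sigma$,
\begin{equation}
  \sum_{I\in\tau}\frac{|k|_{r;I}^2}{|I|^{2H}}\le2\lambda^2 .
  \label{eq:CM}
\end{equation}
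In particular, $|k|_r\le\sqrt2\,\lambda$.
\end{lemma}

\begin{proof}
Let $\tau'\subseteq\sigma$, and let $c_J\in\R^m$ for $J\in\tau'$. By
Lemma~\ref{lem:block}, applied with both partitions equal to $\tau'$,
\[
  \sum_{J\in\tau'}\langle c_J,k_J\rangle
  \le\lambda\Bigl\|\sum_{J\in\tau'}\langle c_J,X_J\rangle\Bigr\|_2
  \le\lambda\Bigl(2\sum_{J\in\tau'}|c_J|^2|J|^{2H}\Bigr)^{1/2}.
\]
The choice $c_J=k_J/|J|^{2H}$ gives
$\sum_{J\in\tau'}|k_J|^2/|J|^{2H}\le2\lambda^2$. By convexity, $|k|_{r;I}$
is attained on points of $\sigma$. We choose $\tau'\supseteq\tau$ so that it
is attained on $\tau'\cap I$ for every $I\in\tau$. Since $1-r/2=Hr$,
H\"older's inequality gives
\[
  |k|_{r;I}^r=\sum_{J\subseteq I}|k_J|^r
  \le\Bigl(\sum_{J\subseteq I}\frac{|k_J|^2}{|J|^{2H}}\Bigr)^{r/2}|I|^{Hr},
\]
where $J$ runs over cells of $\tau'$. Raising this to the power $2/r$,
dividing by $|I|^{2H}$, and summing proves \eqref{eq:CM}. The last assertion
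is the case $\tau=\{0,1\}$.
\end{proof}

For a piecewise linear path $x$ and a cell $I$ of $\tau$, we measure the
difference between the path and its chord by
\[
  a_I(x):=S(x)^{(2)}_I-\tfrac12x_I^{\otimes2},
  \qquad
  b_I(x):=S(x)^{(3)}_I-\tfrac16x_I^{\otimes3}.
\]
For $s<t$ in $\tau$, Chen's identity shows that the second and third levels
of $S(x)_{s,t}-S(x^\tau)_{s,t}$ are
\begin{equation}
  A_{s,t}(x):=\sum_{I\subseteq[s,t]}a_I(x),
  \qquad
  B_{s,t}(x):=\sum_{I\subseteq[s,t]}b_I(x)+\Lambda_{s,t}\bigl(x,a(x)\bigr).
  \label{eq:AB}
\end{equation}
Here the sums run over cells of $\tau$, and $\Lambda$ is the bilinear
expression
\[
  \Lambda_{s,t}(x,a):=\sum_{\substack{I,J\subseteq[s,t]\\ I\text{ before }J}}
      \bigl(x_I\otimes a_J+a_I\otimes x_J\bigr).
\]

\begin{lemma}[Area energy bound]
\label{lem:area}
If $\tau\subseteq\sigma$ and $\mesh(\tau)\le h$, then
$\E|A(X^\sigma)|_{3;\tau}\le Ch^{2H-1/2}$.
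\end{lemma}

\begin{proof}
The tensor $a_I(X^\sigma)$ is antisymmetric. For $i\ne j$, its entry $(i,j)$
is $\langle g^i,\Phi_Ig^j\rangle$, where $\Phi_I(J,J')$ equals $1/2$ if
$J,J'\subseteq I$ and $J$ comes before $J'$, equals $-1/2$ in the opposite
order, and is zero otherwise. Put $\Phi=\sum_{I\subseteq[s,t]}\Phi_I$. Since
$g^i$ and $g^j$ are independent,
\[
  \E\langle g^i,\Phi g^j\rangle^2
  =\bigl\|(\Sigma^i)^{1/2}\Phi(\Sigma^j)^{1/2}\bigr\|_{\HS}^2
  =\tr\bigl(\Phi^{\mathsf T}\Sigma^i\Phi\Sigma^j\bigr).
\]
This trace is monotone in each of the two covariance matrices. By
Lemma~\ref{lem:block}, it is at most
\[
  4\tr\bigl(\Phi^{\mathsf T}\Sigma^i_\tau\Phi\Sigma^j_\tau\bigr)
  =4\sum_{I\subseteq[s,t]}\E\langle g^i,\Phi_Ig^j\rangle^2
  \le C\sum_{I\subseteq[s,t]}|I|^{4H}.
\]
Let $W=\sum_{I\in\tau}|I|^{4H}\le h^{4H-1}$. Define a process
$\widetilde A$ on $[0,1]$ by assigning the value $A_{0,t}(X^\sigma)$ to the
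point $W^{-1}\sum_{I\subseteq[0,t]}|I|^{4H}$ for each $t\in\tau$, and
interpolating linearly. The preceding bound and hypercontractivity give
\[
  \|\widetilde A_u-\widetilde A_{v}\|_{12}\le CW^{1/2}|u-v|^{1/2},
  \qquad u,v\in[0,1].
\]
As $1/2-1/12>1/3$, Kolmogorov's continuity theorem bounds the expected
$1/3$-H\"older seminorm of $\widetilde A$ by $CW^{1/2}$. This seminorm
dominates $|A(X^\sigma)|_{3;\tau}$.
\end{proof}

\subsubsection{Concentration of the defect}

\begin{proposition}[Tail of the defect]
\label{prop:tail}
For all $\varepsilon>0$ and $K\ge1$, there are $c_0,h_0>0$ such that, for
$h\le h_0$ and every partition $\tau$ with $\mesh(\tau)\le h$,
\begin{equation}
  \Pp\Bigl(\cD_\tau(\bX)>\varepsilon,\ \sup_t|X_t|\le K\Bigr)
  \le\exp\bigl(-c_0h^{-(4H-1)}\bigr).
  \label{eq:tail}
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma\supseteq\tau$. As $\mesh(\sigma)\to0$, the defect
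$\cD_\tau(\bX^\sigma)$ converges to $\cD_\tau(\bX)$ in probability, and we
always have $\sup_t|X^\sigma_t|\le\sup_t|X_t|$. It therefore suffices to
prove \eqref{eq:tail} for $X^\sigma$, with constants independent of
$\sigma$. All paths in the rest of the proof are affine on the cells of
$\sigma$.

Put $\gamma:=h^{2H-1/2}$ and $\xi_I(x):=\|S(x)\|_{p;I}$. Let $\mathcal T$ be
the closed set of paths $x$ with
\begin{equation}
\begin{gathered}
  \cD_\tau(S(x))\le\frac\varepsilon2,\qquad
  |A(x)|_{3;\tau}\le L\gamma,\\
  \sum_{I\in\tau}|I|^{2H}\bigl(\xi_I(x)^2+\xi_I(x)^4\bigr)\le L\gamma^2 .
\end{gathered}
  \label{eq:typical}
\end{equation}
By \eqref{eq:energy}, we have
$\E\cD_\tau(\bX^\sigma)\le\E d_p(\bX^\tau,\bX^\sigma)\le Ch^\beta$. For
$x=X^\sigma$, the other two quantities have expectations at most $C\gamma$
and $C\gamma^2$, by Lemma~\ref{lem:area} and \eqref{eq:local-moments}. We
can thus fix $L$, depending only on $p$, $H$, and $m$, and then
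$h_0=h_0(\varepsilon)\le1$, so that $\Pp(X^\sigma\in\mathcal T)\ge1/2$.

Let $\delta\in(0,1]$ and $\lambda:=\delta/\gamma$. By isoperimetry, outside
an event of probability at most $e^{-\lambda^2/2}$ we can write
\[
  y:=X^\sigma=x+k,\qquad x\in\mathcal T,\quad k\in\lambda\mathcal K .
\]
We claim that, if $\sup_t|y_t|\le K$, then
\begin{equation}
  \cD_\tau(S(y))\le\frac\varepsilon2+CK\delta .
  \label{eq:claim}
\end{equation}
Choosing $\delta$ with $CK\delta\le\varepsilon/2$ then proves the
proposition with $c_0=\delta^2/2$.

Write $\xi_I=\xi_I(x)$ and $\kappa_I=|k|_{r;I}$. By \eqref{eq:CM},
\eqref{eq:typical}, and the Cauchy--Schwarz inequality,
\begin{equation}
  \sum_I\kappa_I(\xi_I+\xi_I^2)\le C\lambda\gamma=C\delta,
  \qquad
  \sum_I\kappa_I^2\le2h^{2H}\lambda^2=2\delta^2h^{1-2H}\le2\delta^2 .
  \label{eq:kappa-sums}
\end{equation}
In particular, $\sum_I\kappa_I^3\le C\delta^3$. Put $a'_I=a_I(y)-a_I(x)$ and
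$b'_I=b_I(y)-b_I(x)$. Lemma~\ref{lem:translation} applies by \eqref{eq:r},
and the chord terms satisfy the same bound because $|x_I|\le\xi_I$ and
$|k_I|\le\kappa_I$. Hence
\begin{equation}
  \sum_I|a'_I|\le C\sum_I\kappa_I(\xi_I+\kappa_I)\le C\delta .
  \label{eq:aprime}
\end{equation}
Thus $|A(y)-A(x)|_{1;\tau}\le C\delta$. Since the $1$-variation dominates
the $p/2$-variation, this proves \eqref{eq:claim} when $p<3$.

Now let $p>3$. In the same way,
\begin{equation}
  \sum_I|b'_I|\le C\sum_I\kappa_I(\xi_I+\kappa_I)^2\le C\delta .
  \label{eq:bprime}
\end{equation}
By \eqref{eq:AB} and bilinearity,
\begin{equation}
  B_{s,t}(y)-B_{s,t}(x)
  =\sum_{I\subseteq[s,t]}b'_I+\Lambda_{s,t}(y,a')
    +\Lambda_{s,t}\bigl(k,a(x)\bigr).
  \label{eq:B-difference}
\end{equation}
We bound the $1$-variation on $\tau$ of each term. For the first, we use
\eqref{eq:bprime}. In the second, we sum the increments of $y$ first and
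obtain
\[
  |\Lambda_{s,t}(y,a')|\le4K\sum_{I\subseteq[s,t]}|a'_I| .
\]
By \eqref{eq:aprime}, its $1$-variation is at most $CK\delta$. For the
third, we use Young's inequality for finite sums~\cite{Young}, which applies
because $1/r+1/3>1$:
\[
  \bigl|\Lambda_{s,t}(k,a(x))\bigr|
  \le C\,|k|_{r;[s,t]}\,|A(x)|_{3;\tau\cap[s,t]} .
\]
The $r$th power of the first factor and the third power of the second are
superadditive in $[s,t]$. H\"older's inequality, Lemma~\ref{lem:CM}, and
\eqref{eq:typical} therefore bound the $1$-variation of this term by
\[
  C\,|k|_r\,|A(x)|_{3;\tau}\le C\lambda\gamma=C\delta .
\]
Altogether, $|B(y)-B(x)|_{1;\tau}\le CK\delta$. Since $p/3>1$, this proves
\eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Divide each $\mathcal P_k$ into at most $w_k$ disjoint chains, and apply
Lemma~\ref{lem:maximal}(b) to each chain with $h=2^{-k}$. This assigns to
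every $\pi_n\in\mathcal P_k$ a representative $\pi_n^*\in\mathcal P_k$, with
at most $2w_k2^{ak}$ representatives in $\mathcal P_k$. Since
$4H-1<4/3$, condition \eqref{eq:chain-condition} makes
$w_k\exp(-c2^{4k/3})$ summable. By \eqref{eq:thinning} and the
Borel--Cantelli lemma,
\begin{equation}
  d_p(\bX^{\pi_n},\bX^{\pi_n^*})\longrightarrow0
  \qquad\text{almost surely}.
  \label{eq:close-to-net}
\end{equation}

Choose $p_0\in(1/H,p)$ with $\lfloor p_0\rfloor=\lfloor p\rfloor$, and form
the defects with the exponent $p_0$. For every $c_0>0$, condition
\eqref{eq:chain-condition} gives
\[
  \sum_kw_k2^{ak}\exp\bigl(-c_02^{(4H-1)k}\bigr)<\infty .
\]
We apply Proposition~\ref{prop:tail} and the Borel--Cantelli lemma to the
representatives, for each rational $\varepsilon>0$ and each integer
$K\ge1$. Since $X$ is almost surely bounded, we obtain
$\cD_{\pi_n^*}(\bX)\to0$ almost surely. Lemma~\ref{lem:grid} gives
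$d_p(\bX^{\pi_n^*},\bX)\to0$, and \eqref{eq:close-to-net} completes the
proof of the first assertion.

Finally, suppose that $\mesh(\pi_n)^{4H-1}\log n\to0$. For nonempty
$\mathcal P_k$, let $n_k$ be the largest index with
$\pi_{n_k}\in\mathcal P_k$. Then $w_k\le n_k$ and $n_k\to\infty$, so
\[
  2^{-(4H-1)k}\log w_k\le2\mesh(\pi_{n_k})^{4H-1}\log n_k\longrightarrow0 .
\]
This is \eqref{eq:chain-condition}.
\end{proof}

\subsubsection{The grouped midpoint construction}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Theorem~\ref{thm:chains} shows that (i) implies (ii). The area is an entry
of the antisymmetric part of $S(X^{\pi_n})^{(2)}_{0,1}$, so (ii) implies
(iii). It remains to construct a divergent sequence when (i) fails.

Let $\mathbb T_\ell$ be the dyadic partition of mesh $2^{-\ell}$, and let
$1\le N\le2^\ell$. Divide the cells of $\mathbb T_\ell$ into $N$ groups of
consecutive cells, each with at least $\lfloor2^\ell/N\rfloor\ge2^\ell/(2N)$
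members. For each group, we either insert the midpoints of all its cells or
insert none. This defines a family $\mathcal Q_{\ell,N}$ of $2^N$ partitions
between $\mathbb T_\ell$ and $\mathbb T_{\ell+1}$.

If $I'$ and $I''$ are the left and right halves of a cell $I$, inserting its
midpoint adds
\[
  \Delta_I:=\tfrac12\bigl(X^1_{I'}X^2_{I''}-X^2_{I'}X^1_{I''}\bigr)
\]
to the area. Writing $T_G=\sum_{I\in G}\Delta_I$ for a group $G$, we obtain
\begin{equation}
  F_{\ell,N}:=\max_{\tau\in\mathcal Q_{\ell,N}}\cL(X^\tau)
     -\min_{\tau\in\mathcal Q_{\ell,N}}\cL(X^\tau)
  =\sum_G|T_G| .
  \label{eq:oscillation}
\end{equation}

We first bound the mean from below. Put $u=2^{-\ell-1}$, and let
\[
  \rho(j):=\tfrac12\bigl(|j+1|^{2H}+|j-1|^{2H}-2|j|^{2H}\bigr)
\]
be the correlation function of fractional Gaussian noise. If the cell $J$ is
obtained by shifting $I$ by $j$ cells, then
\[
  \E[\Delta_I\Delta_J]
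  =\tfrac12u^{4H}\bigl(\rho(2j)^2-\rho(2j+1)\rho(2j-1)\bigr).
\]
We have $\rho(0)=1$ and $\rho(j)\le0$ for $j\ne0$, and a telescoping sum
shows that $\sum_{j\ge1}|\rho(j)|\le1/2$. Consequently,
\[
  \sum_{j\in\mathbb Z}|\rho(2j+1)\rho(2j-1)|
  \le\frac12\sum_{j\text{ odd}}|\rho(j)|\le\frac12 .
\]
It follows that $\E T_G^2\ge\frac14u^{4H}\,\#G$. By hypercontractivity,
\begin{equation}
  \E F_{\ell,N}\ge\frac19\sum_G\|T_G\|_2
  \ge c\bigl(N2^{-(4H-1)\ell}\bigr)^{1/2}.
  \label{eq:mean-lower}
\end{equation}

Next, $F_{\ell,N}$ is a locally Lipschitz function of the $2^{\ell+2}$
increments of $X^1$ and $X^2$ on $\mathbb T_{\ell+1}$. By
Lemma~\ref{lem:block}, their covariance matrix is at most $2u^{2H}$ times
the identity. Each partial derivative is bounded in absolute value by half
the absolute value of one of these increments. The Poincar\'e inequality
gives
\begin{equation}
  \Var F_{\ell,N}\le2u^{2H}\cdot2^{\ell+2}\cdot\tfrac14u^{2H}
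  \le C2^{-(4H-1)\ell}.
  \label{eq:variance}
\end{equation}

Now suppose that (i) fails. There are $\delta\in(0,1]$ and indices
$n_j\to\infty$ with $\log n_j\ge2\delta h_{n_j}^{-(4H-1)}$. Define $\ell_j$
by $2^{-\ell_j}\le h_{n_j}<2^{1-\ell_j}$. Then
$\log n_j\ge\delta2^{(4H-1)\ell_j}$. Put
\[
  N_j:=\bigl\lceil\delta2^{(4H-1)\ell_j}\bigr\rceil .
\]
After passing to a subsequence, we may assume that the $\ell_j$ are positive
and strictly increasing, that $n_{j+1}>2n_j$, and that
\[
  N_j\le2^{\ell_j},\qquad 2^{N_j}\le2n_j^{\log2}\le n_j/2 .
\]
We assign the members of $\mathcal Q_{\ell_j,N_j}$ to distinct indices
$n\in(n_j/2,n_j]$. For these indices,
$\mesh(\pi_n)\le2^{-\ell_j}\le h_{n_j}\le h_n$. To every remaining index $n$
we assign a dyadic partition of mesh at most $h_n$.

By \eqref{eq:mean-lower}, $\E F_{\ell_j,N_j}\ge c\sqrt\delta$, and the
variances in \eqref{eq:variance} are summable in $j$. Chebyshev's inequality
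and the Borel--Cantelli lemma yield
\begin{equation}
  \liminf_{j\to\infty}F_{\ell_j,N_j}\ge c\sqrt\delta
  \qquad\text{almost surely}.
  \label{eq:divergence}
\end{equation}
By \eqref{eq:oscillation}, the sequence $\cL(X^{\pi_n})$ is almost surely
not a Cauchy sequence.
\end{proof}

\begin{remark}
\label{rem:quantifiers}
In this construction, $\log w_k=O(2^{(4H-1)k})$, so the little-$o$ in
\eqref{eq:chain-condition} cannot be replaced by a big-$O$. Moreover, any
selection of one partition from each family $\mathcal Q_{\ell_j,N_j}$ is a
refining sequence. By \eqref{eq:divergence}, for almost every path we can
select the partitions so that the areas stay away from the area of $\bX$.
Hence no single event of probability one serves for all refining sequences
in Theorem~\ref{thm:refining}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Borell}
C.~Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent.
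Math., 30 (1975), pp.~207--216.

\bibitem{CLL}
T.~Cass, C.~Litterer, and T.~Lyons, \emph{Integrability and tail estimates
for Gaussian rough differential equations}, Ann. Probab., 41 (2013),
pp.~3026--3050.

\bibitem{CP}
M.~Ceylan and D.~J. Pr\"omel, \emph{Global universality via discrete-time
signatures}, arXiv:2603.09773, 2026.

\bibitem{CQ}
L.~Coutin and Z.~Qian, \emph{Stochastic analysis, rough path analysis and
fractional Brownian motions}, Probab. Theory Related Fields, 122 (2002),
pp.~108--140.

\bibitem{DS}
P.~Das and A.~Schied, \emph{Quadratic and $p$-th variation of random signed
Takagi--Landsberg bridges}, arXiv:2609.21688, 2026.

\bibitem{DNT}
A.~Deya, A.~Neuenkirch, and S.~Tindel, \emph{A Milstein-type scheme without
L\'evy area terms for SDEs driven by fractional Brownian motion}, Ann. Inst.
Henri Poincar\'e Probab. Stat., 48 (2012), pp.~518--550.

\bibitem{Dudley}
R.~M. Dudley, \emph{Sample functions of the Gaussian process}, Ann. Probab.,
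1 (1973), pp.~66--103.

\bibitem{Vega}
W.~Fern\'andez de la Vega, \emph{On almost sure convergence of quadratic
Brownian variation}, Ann. Probab., 2 (1974), pp.~551--552.

\bibitem{FGGR}
P.~K. Friz, B.~Gess, A.~Gulisashvili, and S.~Riedel, \emph{The Jain--Monrad
criterion for rough paths and applications to random Fourier series and
non-Markovian H\"ormander theory}, Ann. Probab., 44 (2016), pp.~684--738.

\bibitem{FO}
P.~K. Friz and H.~Oberhauser, \emph{A generalized Fernique theorem and
applications}, Proc. Amer. Math. Soc., 138 (2010), pp.~3679--3688.

\bibitem{FR}
P.~K. Friz and S.~Riedel, \emph{Convergence rates for the full Gaussian
rough paths}, Ann. Inst. Henri Poincar\'e Probab. Stat., 50 (2014),
pp.~154--194.

\bibitem{FVgauss}
P.~K. Friz and N.~B. Victoir, \emph{Differential equations driven by
Gaussian signals}, Ann. Inst. Henri Poincar\'e Probab. Stat., 46 (2010),
pp.~369--413.

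\bibitem{FV}
P.~K. Friz and N.~B. Victoir, \emph{Multidimensional Stochastic Processes as
Rough Paths}, Cambridge University Press, 2010.

\bibitem{FVnote}
P.~K. Friz and N.~B. Victoir, \emph{A note on higher dimensional
$p$-variation}, Electron. J. Probab., 16 (2011), pp.~1880--1899.

\bibitem{Levy}
P.~L\'evy, \emph{Le mouvement brownien plan}, Amer. J. Math., 62 (1940),
pp.~487--550.

\bibitem{Lyons}
T.~J. Lyons, \emph{Differential equations driven by rough signals}, Rev.
Mat. Iberoamericana, 14 (1998), pp.~215--310.

\bibitem{MSS}
F.~A. M\'oricz, R.~J. Serfling, and W.~F. Stout, \emph{Moment and
probability bounds with quasi-superadditive structure for the maximum
partial sum}, Ann. Probab., 10 (1982), pp.~1032--1040.

\bibitem{NTU}
A.~Neuenkirch, S.~Tindel, and J.~Unterberger, \emph{Discretizing the
fractional L\'evy area}, Stochastic Process. Appl., 120 (2010),
pp.~223--254.

\bibitem{WZ}
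E.~Wong and M.~Zakai, \emph{On the convergence of ordinary integrals to
stochastic integrals}, Ann. Math. Statist., 36 (1965), pp.~1560--1564.

\bibitem{Young}
L.~C. Young, \emph{An inequality of the H\"older type, connected with
Stieltjes integration}, Acta Math., 67 (1936), pp.~251--282.

\end{thebibliography}

\end{document}
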